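\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[tm]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\numberwithin{tm}{section}
\numberwithin{equation}{section}

\begin{document}
\title{Uniqueness, stability and sharp asymptotics of self-similar solutions to a kinetic equation in weak turbulence theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the quadratic kinetic equation that models the long time behaviour of weak turbulence for the nonlinear Schr\"odinger equation. Kierkels and Vel\'azquez constructed self-similar profiles for every exponent $\rho\in(1,2]$. We prove that these profiles are unique up to scaling, and convex. For $\rho<2$ we determine their domains of attraction. For $\rho=2$ we show that a solution with finite energy converges strongly to the profile unless it is a singular measure at all times. We also prove that every profile behaves like $Ax^{-1/2}$ at the origin, with an explicit $A$, and that the profile with finite energy behaves like $\frac8\pi axe^{-ax}$ at infinity.
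\end{abstract}

\section{Introduction}
Weak turbulence theory replaces a weakly nonlinear wave equation by a kinetic equation for its spectral density. For the cubic Schr\"odinger equation, isotropic solutions of the kinetic equation were analysed in \cite{EV15}. Apart from data carried by a lattice, their mass condenses at the origin as $t\rightarrow\infty$, while their energy escapes to high frequencies. If one keeps only the collisions that involve one particle of the condensate, then the mass density $G$ outside the origin formally solves
\begin{equation}\label{eq:main}
\partial_tG=\frac12\int_0^xf(y)f(x-y)\dd y+\int_0^\infty f(y)f(x+y)\dd y-2f(x)\int_0^xf(y)\dd y,
\end{equation}
where $f=G/\sqrt x$. It was conjectured in \cite{EV15} that the transfer of energy is described by self-similar solutions of this equation.

Kierkels and Vel\'azquez constructed global weak solutions of \eqref{eq:main}, and self-similar solutions $t^{-1}\Phi(t^{-1/\rho}x)$, first with $\rho=2$ and finite energy \cite{KV15}, and then with $1<\rho<2$ and fat tails \cite{KV16}. For $\rho=2$ they obtained an exponential upper bound on $\Phi$, and an averaged lower bound with a different rate. They did not obtain uniqueness, and they list stability as open even for the linearised equation. The note \cite{K16} predicts the precise behaviour of the profiles at the origin and at infinity on formal and numerical grounds. It records that even a pointwise exponential lower bound, and the existence of a decay rate, had not been proved. Later work on closely related three-wave equations treats the linearisation around $f=1/x$, and local classical solutions with that behaviour at the origin \cite{E20,E25}.\\

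In this paper we prove uniqueness of the profiles in the whole range $\rho\in(1,2]$, their stability without any smallness assumption, and their asymptotics at both ends. The picture resembles the one found in \cite{MP04} for the solvable coagulation equations. Uniqueness for non-solvable coagulation kernels has often been approached by perturbation (cf.~\cite{NTV15}). Our argument is neither explicit nor perturbative.

It rests on two facts. First, the right hand side of \eqref{eq:main}, linearised around a convex function, has a positive kernel off the diagonal. Second, if $G$ is convex, then the right hand side is convex wherever $G$ is affine. Together they imply that the convex envelope of an arbitrary weak solution is a supersolution, and conservation of energy then forces the solution towards its envelope. The use of convex envelopes as supersolutions goes back to \cite{ALL97}, and our treatment of small jumps uses a commutator estimate in the manner of \cite{DL89}. The tail is studied through exponential moments, as is done for coagulation in \cite{NV14}. Its prefactor is found by a frequency domain argument of Popov type for a Volterra equation (cf.~\cite{GLS90}).

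One case is left open. A solution with finite energy that stays singular for all time, such as one carried by a lattice, cannot converge strongly. We do not prove that it converges weakly. We also make no claim about the cubic equation from which \eqref{eq:main} is derived.

Section \ref{sec:results} contains the notation and the main results, and Section \ref{sec:envelope} the analysis of the convex envelope. Uniqueness, stability and the asymptotics are proved in Sections \ref{sec:uniqueness}, \ref{sec:stability} and \ref{sec:asymptotics} respectively.

\section{Notation and results}\label{sec:results}
Measures are nonnegative Radon measures on $(0,\infty)$, and integrals without limits are over $(0,\infty)$. We write and rescale measures as if they had densities. The density of the absolutely continuous part of $g$ is $g^{\ac}$, and $g$ is {\em singular} if $g^{\ac}=0$. We put $v_\pm=(\pm v)\vee0$ and $\Delta_y^2v(x)=v(x+y)+v(x-y)-2v(x)$.

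\begin{df}
A {\em test function} is a bounded Lipschitz function $\varphi$ on $[0,\infty)$ with $\varphi(0)=0$. We set $\mathcal D_2[\varphi](x,y)=\varphi(x+y)+\varphi(|x-y|)-2\varphi(x\vee y)$ and
\begin{equation}\label{eq:Q}
\langle Q(f),\varphi\rangle=\frac12\iint\mathcal D_2[\varphi](x,y)f(x)f(y)\dd x\dd y.
\end{equation}
\end{df}
Note that $|\mathcal D_2[\varphi]|\leq2\,{\rm Lip}(\varphi)(x\wedge y)$, and that $\mathcal D_2[\varphi]\leq0$ for concave $\varphi$.

\begin{df}\label{df:solution}
A {\em solution} is a vaguely continuous family of measures $(G(t))_{t\geq0}$ such that $\int(x\wedge1)G(0,x)\dd x<\infty$, the mass $M(t)=\int G(t,x)\dd x$ is in $L^2_{\rm loc}([0,\infty))$, and, with $f=G/\sqrt x$,
\[
\int\varphi\,G(t)\dd x-\int\varphi\,G(0)\dd x=\int_0^t\langle Q(f(s)),\varphi\rangle\dd s
\]
for all $t\geq0$ and all test functions $\varphi$.
\end{df}

\begin{rk}
The weak solutions of \cite{KV15,KV16} have locally bounded mass, so by dominated convergence their restrictions to $(0,\infty)$ are solutions in this sense. In particular, solutions exist for all initial data with finite mass \cite{KV15}. If $G$ is a solution, then so is $\kappa G(\kappa t,\lambda x)$ for all $\kappa,\lambda>0$.
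\end{rk}

\begin{rk}
Let $U(t,r)=\int(x\wedge r)G(t,x)\dd x$. Then
\begin{equation}\label{eq:U}
\partial_tU(t,r)=-\tfrac12\mathcal I[f](r),\qquad\mathcal I[f](r)=\iint\Theta_r(x,y)f(x)f(y)\dd x\dd y,
\end{equation}
with $\Theta_r=(x+y-r)_+\wedge(r-|x-y|)_+\leq x\wedge y$. There hold
\begin{equation}\label{eq:Ibound}
\int\varphi''(r)\Theta_r\dd r=\mathcal D_2[\varphi]\quad\text{and}\quad0\leq\mathcal I[f](r)\leq M^2\wedge2M\int_{(r/2,\infty)}G\,\dd x.
\end{equation}
Hence $U$ and $M=\lim_{r\rightarrow0}U/r$ are nonincreasing in $t$, the mass is finite for $t>0$, and the energy $\int xG\,\dd x$ is conserved.
\end{rk}

\begin{df}
For $\rho\in(1,2]$, a {\em profile} is a nonzero finite measure $\Phi$ that for all $\varphi\in C_c^1([0,\infty))$ satisfies
\[
\frac1\rho\int\big(x\varphi'(x)-(\rho-1)(\varphi(x)-\varphi(0))\big)\Phi(x)\dd x=\langle Q(\Phi/\sqrt x),\varphi-\varphi(0)\rangle.
\]
It is {\em normalized} if $R^{\rho-2}\int(x\wedge R)\Phi(x)\dd x\rightarrow1$ as $R\rightarrow\infty$.
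\end{df}
We use the following known facts.

\begin{pr}[{\cite{KV15}, \cite[Sec.~2.1 and Lm.~4.1]{KV16}}]\label{pr:known}
For every $\rho\in(1,2]$ a profile exists. Every profile $\Phi$ is a smooth positive function with $\int_0^R\Phi\,\dd x\leq C\sqrt R$ for all $R>0$. The function $(t+t_0)^{-1}\Phi((t+t_0)^{-1/\rho}x)$ is a solution for every $t_0>0$. Each $\Phi(c\,\cdot)$, $c>0$, is a profile, and exactly one of them is normalized.

If $\rho<2$ and $\Phi$ is normalized, then $\Phi(x)\sim(2-\rho)(\rho-1)x^{-\rho}$ as $x\rightarrow\infty$. If $\rho=2$, then there are $c,a_1,a_2>0$ such that $\Phi(x)\leq e^{-a_1x}/c$ and $\int_x^{x+1}\Phi\,\dd y\geq ce^{-a_2x}$ for $x\geq1$.
\end{pr}

\subsection{Statement of main results}
\begin{tm}[Uniqueness]\label{tm:uniqueness}
For every $\rho\in(1,2]$ there is exactly one normalized profile $\Phi_\rho$. It is convex and decreasing.
\end{tm}

\begin{tm}[Stability, finite energy]\label{tm:stability2}
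Let $G$ be a solution with energy $E\in(0,\infty)$. Then
\[
\lim_{t\rightarrow\infty}\int x\,\big|tG(t,\sqrt t\,x)-\Phi_2(x/\sqrt E)\big|\dd x=0
\]
if and only if $G(t_0)$ is not singular for some $t_0\geq0$.
\end{tm}

\begin{tm}[Stability, fat tails]\label{tm:stabilityrho}
Let $\rho\in(1,2)$, and let $G$ be a solution with finite initial mass. Then $tG(t,t^{1/\rho}x)\rightarrow\Phi_\rho(x)$ against bounded continuous functions as $t\rightarrow\infty$ if and only if
\begin{equation}\label{eq:domain}
\lim_{R\rightarrow\infty}R^{\rho-2}\int(x\wedge R)G(0,x)\dd x=1.
\end{equation}
\end{tm}

\begin{tm}[Sharp asymptotics]\label{tm:asymptotics}
Let $\Phi$ be a profile with $\rho\in(1,2]$. Then
\begin{equation}\label{eq:origin}
\Phi(x)\sim\frac A{\sqrt x}\text{ as }x\rightarrow0,\qquad A^2=\frac{12(\rho-1)}{\pi^2\rho}\int\Phi\,\dd x.
\end{equation}
If $\rho=2$, then there is $a>0$ such that
\begin{equation}\label{eq:tail}
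\Phi(x)\sim\frac8\pi\,axe^{-ax}\text{ as }x\rightarrow\infty.
\end{equation}
\end{tm}
Formula \eqref{eq:origin} is Conjecture 3 of \cite{K16}. Along the way we obtain a uniqueness result for the Cauchy problem.

\begin{pr}[Convex data]\label{pr:convex}
Let $G$ and $G^*$ be solutions whose initial data are nonzero convex functions. Then both are convex for all $t$, and $\int(x\wedge R)(G^*-G)_+\dd x$ is nonincreasing on $[0,\infty)$ for every $R>0$. In particular, such initial data determine the solution.
\end{pr}

\section{The convex envelope of a solution}\label{sec:envelope}
For a measure $g$ and a function $v$ we write
\begin{align*}
(g\star v)(x)&=\int\big[v(x+y)+v(|x-y|)\big]g(y)\dd y,\\
K[g]v(x)&=\int\big[v(x+y)+v(|x-y|)-2v(x)\one_{\{y\leq x\}}\big]g(y)\dd y.
\end{align*}
The product $\star$ is the convolution of the even extensions, restricted to $(0,\infty)$, so it is also defined for two measures. The integrand of $K[g]v$ is nonnegative if $v\geq0$ is convex. It is positive if $\sqrt x\,v$ is positive, convex and nonincreasing.

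Suppose that $f=f_0+f_1$, where $f_0$ is carried by $(0,\delta]$ and $f_1$ is finite. Then \eqref{eq:Q} gives, as distributions on $(2\delta,\infty)$,
\begin{equation}\label{eq:split}
Q(f)=K[f_0]f+Q(f_1),\qquad Q(f_1)=\tfrac12f_1\star f_1-\Lambda f_1,
\end{equation}
with $\Lambda(x)=f_1((0,x))+f_1((0,x])$. If $f$ is locally Lipschitz, and $\sqrt x f\in L^1$ or $|f|\leq C/x$, then $Q(f)$ is the continuous function
\begin{equation}\label{eq:strong}
\int_0^{x/2}f(y)\Delta_y^2f(x)\dd y+\int_{x/2}^\infty f(y)f(x+y)\dd y-2f(x)\int_{x/2}^xf(y)\dd y.
\end{equation}
Let $Q(\cdot,\cdot)$ be the associated symmetric bilinear form. A change of variables in \eqref{eq:strong} shows that
\begin{equation}\label{eq:zero}
2Q(v,w)(x)=K[w]v(x)\quad\text{and}\quad Q(w)(x)=\tfrac12(w\star w)(x)\qquad\text{if }w(x)=0.
\end{equation}

Fix a smooth probability density $\phi$ supported in $(0,1)$, and put $g_\eps(x)=\frac1\eps\int\phi(\frac{z-x}\eps)g(z)\dd z$. For a solution there holds
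\begin{equation}\label{eq:moll}
\partial_tG_\eps=K[f_0]f_\eps+Q(f_1)_\eps,\qquad(1-C_\delta\eps)\frac{G_\eps}{\sqrt x}\leq f_\eps\leq\frac{G_\eps}{\sqrt x}\qquad\text{for }x>2\delta.
\end{equation}

\subsection{Convexity of the collision term}
\begin{lm}\label{lm:convex}
Let $\Psi\geq0$ be convex and integrable, and let $\psi=\Psi/\sqrt x$. Then $Q(\psi)$ is convex on every open interval on which $\Psi$ is affine.
\end{lm}
\begin{proof}
Put $\psi_a(x)=x^{-1/2}(1-x/a)_+$. Then $\psi=\int\psi_a\,\nu(\dd a)$, where $\nu=a\Psi''$ does not charge the interval. Each term in \eqref{eq:strong} has a sign, so $Q(\psi)=\iint Q(\psi_a,\psi_b)\nu(\dd a)\nu(\dd b)$. It thus suffices to show that $q=Q(\psi_a,\psi_b)$ is convex on each component of $(0,\infty)\setminus\{a,b\}$. By scaling we take $a=1\leq b$, and we write $\beta=1/b$. There holds
\[
\psi_b''=k_b\one_{(0,b)}+b^{-3/2}\delta_b,\qquad k_b(x)=\tfrac34x^{-5/2}+\tfrac\beta4x^{-3/2}.
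\]
For fixed $x$ we abbreviate $P(u,v)=\int u(y)v''(x+y)\dd y$.

If $x>b$, then $q=\frac12\int_0^1\psi_1(y)\psi_b(x-y)\dd y$, which is convex.

If $1<x<b$, then $q=\frac12\int_0^1\psi_1(y)\Delta_y^2\psi_b(x)\dd y$. Since $\int_b^\infty k_b=b^{-3/2}$ and $\psi_1$ is nonincreasing, we have $P(\psi_1,\psi_b)\geq\int\psi_1(y)k_b(x+y)\dd y$. Therefore $q''\geq\frac12\int_0^1\psi_1(y)\Delta_y^2k_b(x)\dd y\geq0$.

If $x<1$, then the first and third terms of \eqref{eq:main} contribute quadratic polynomials to $q$, with leading coefficients $\frac\pi{16}\beta$ and $-\frac43\beta$. Hence
\begin{equation}\label{eq:qpp}
q''=\tfrac12\big(P(\psi_1,\psi_b)+P(\psi_b,\psi_1)\big)-\big(\tfrac83-\tfrac\pi8\big)\beta.
\end{equation}
Let $s=1-x$. Both $\psi_1$ and $k_1$ decrease, and
\[
\int_0^s\psi_1=\sqrt s\,(2-\tfrac23s),\qquad\int_x^1k_1=\tfrac12(x^{-3/2}+x^{-1/2})-1\geq s+\tfrac98s^2+\tfrac54s^3.
\]
By Chebyshev's integral inequality, and then by $s^2\geq\frac23s-\frac19$,
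\[
P(\psi_1,\psi_1)\geq\psi_1(s)+\frac1s\int_0^s\psi_1\int_x^1k_1\geq\frac{1+s+\frac32s^2}{\sqrt s}\geq\frac{\frac56+2s}{\sqrt s}>\frac52.
\]
Scaling gives $P(\psi_b,\psi_b)\geq\frac52\beta^2$. The difference $e=\psi_b-\psi_1$ satisfies $0\leq e\leq1-\beta$ and $e''\leq\psi_b''\one_{(1,b]}$, and the latter measure has mass at most $\frac12(1+\beta)$. Thus $P(e,e)\leq\frac12(1-\beta^2)$, and
\[
P(\psi_1,\psi_b)+P(\psi_b,\psi_1)=P(\psi_1,\psi_1)+P(\psi_b,\psi_b)-P(e,e)\geq2+3\beta^2\geq2\sqrt6\,\beta.
\]
As $\sqrt6>2.4>\frac83-\frac\pi8$, the right hand side of \eqref{eq:qpp} is positive.
\end{proof}

\subsection{Lower barriers}
The purpose of this subsection is to keep the contact points of the envelope away from zero and infinity.

\begin{lm}\label{lm:barrier}
Let $G$ be a solution, and let $b\geq0$ be Lipschitz with bounded support on $[t_1,t_2]\times[0,\infty)$. Put $d=(b-f^{\ac})_+$ and $\Sigma=\frac12(f^{\ac}-b)_+\star(f^{\ac}-b)_+$. Then
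\begin{multline}\label{eq:barrier}
\Big[\frac12\int\sqrt x\,d^2\dd x\Big]_{t_1}^{t_2}\leq\int_{t_1}^{t_2}\!\!\int d\,\Big[\sqrt x\,\partial_tb+2b\int_0^xb\,\dd y\\
+\int_{(0,x]}\big(\Delta_y^2b(x)\big)_-f(y)\dd y-\Sigma\Big]\dd x\dd t.
\end{multline}
\end{lm}
\begin{proof}
Write $f=u+h$, with $u=b-d$ and the measure $h=(f-b)_+$. We use \eqref{eq:moll} with $f_0=h\one_{(0,\delta]}$ and $f_1=u+h^\delta$, where $h^\delta=h\one_{(\delta,\infty)}$. Note that $\int yf_0\,\dd y\leq\sqrt\delta M$ and $\int h^\delta\dd y\leq M/\sqrt\delta$. Let $\eta$ be smooth and nondecreasing, with $\eta=0$ on $(0,3\delta]$ and $\eta=1$ on $[4\delta,\infty)$. With $\tilde f=G_\eps/\sqrt x$, $r=\tilde f-f_\eps$ and $\tilde d=(b-\tilde f)_+$ we have
\[
\frac{\dd}{\dd t}\frac12\int\eta\sqrt x\,\tilde d^2=\int\eta\tilde d\,\Big[\sqrt x\,\partial_tb+K[f_0](b-\tilde f)-K[f_0]b+K[f_0]r-Q(f_1)_\eps\Big].
\]
By convexity, $\tilde d\,K[f_0](b-\tilde f)\leq\frac12K[f_0]\tilde d^2$. Moving the second difference onto $\eta$, and using $\int|\Delta_y^2\eta|\leq2y$, we see that this term contributes at most $C\sqrt\delta M$. So does $K[f_0]b$, since $b$ is Lipschitz. Next,
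\[
r(x)=\frac1\eps\int\phi\big(\tfrac{z-x}\eps\big)\big(x^{-1/2}-z^{-1/2}\big)G(z)\dd z,
\]
so $\|r\|_{L^1}\leq C_\delta\eps M$ and $\|r'\|_{L^1}\leq C_\delta M$ on $(2\delta,\infty)$. It follows that $\|\eta\Delta_y^2r\|_{L^1}\leq C_\delta M(\eps\wedge y)$, and $K[f_0]r$ contributes at most $C_\delta\sqrt\eps M^2$. Lastly, where $\tilde d>0$ there holds $f_\eps<b$, hence $-Q(f_1)_\eps\leq C_\delta(1+M)$. Lebesgue's differentiation theorem and Fatou's lemma now give, as $\eps\rightarrow0$,
\[
\Big[\frac12\int\eta\sqrt x\,d^2\Big]_{t_1}^{t_2}\leq\int_{t_1}^{t_2}\Big(\int\eta d\,\big[\sqrt x\,\partial_tb-Q(f_1)^{\ac}\big]+C\sqrt\delta M\Big)\dd t.
\]

Almost everywhere on $\{d>0\}$ we have $h^{\ac}=0$, so by \eqref{eq:split}
\[
Q(f_1)^{\ac}\geq K[h^\delta]u-2b\int_0^xb\,\dd y+\Sigma_\delta,\qquad\Sigma_\delta=\tfrac12(h^\delta)^{\ac}\star(h^\delta)^{\ac}.
\]
As $|K[h^\delta]u|\leq CM/\sqrt\delta$, we may replace $\eta$ by $1$ in this term at the cost of $C\sqrt\delta M$. The operator $v\mapsto h^\delta\star v$ is symmetric and positive. Integrating the inequality
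\[
2d(x)d(z)\leq\frac{d(x)^2}{b(x)}b(z)+\frac{d(z)^2}{b(z)}b(x)\qquad(0/0:=0)
\]
against its kernel yields $\int d\,K[h^\delta]d\leq\int(d^2/b)K[h^\delta]b$. Since $0\leq d\leq b$,
\[
\int d\,K[h^\delta]u\geq\int d\Big(1-\frac db\Big)K[h^\delta]b\geq-\int d(x)\int_{(0,x]}\big(\Delta_y^2b(x)\big)_-f(y)\dd y\dd x.
\]
The claim follows as $\delta\rightarrow0$, because $\Sigma_\delta$ increases to $\Sigma$.
\end{proof}

\begin{lm}\label{lm:tents}
Let $G$ be a solution and let $\lambda,\mu,\ell>0$.
\begin{itemize}
\item[(a)] If $G(t_1)\geq(\lambda-\mu x)_+$, then $G(t)\geq\big(\frac\lambda{1+4\lambda(t-t_1)}-\mu x\big)_+$ for $t\geq t_1$.
\item[(b)] Let $g=(f^{\ac}-\lambda x^{-1/2}\one_{(0,\ell)})_+$. If $g\star g\geq2\sigma\geq16\lambda^2$ on $[t_1,t_2]\times(0,\ell)$, then $G(t)\geq\big(\lambda\wedge\frac\sigma2(t-t_1)\big)(1-x/\ell)_+$ for $t\in[t_1,t_2]$.
\end{itemize}
\end{lm}
\begin{proof}
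Take for $b$ the asserted lower bound divided by $\sqrt{x+\kappa}$, with $\kappa>0$. Then $b$ is convex in $x$, and $d(t_1)=0$. If $m(t)$ is the value of the asserted bound at $x=0$, then
\[
\sqrt x\,\partial_tb+2b\int_0^xb\,\dd y\leq(m'+4m^2)\sqrt{\frac x{x+\kappa}}\quad\text{on }\{b>0\}.
\]
In (a) we have $m'+4m^2=0$, and in (b) we have $m'+4m^2\leq\sigma\leq\Sigma$. Thus $d\equiv0$ by \eqref{eq:barrier}, and we let $\kappa\rightarrow0$.
\end{proof}

\begin{lm}\label{lm:positivity}
Let $G$ be a solution.
\begin{itemize}
\item[(i)] If $G(t_0)$ is not singular and $t_1>t_0$, then $G(t_1)\geq(\lambda-\mu x)_+$ for some $\lambda,\mu>0$.
\item[(ii)] If $G(t_1)\geq(\lambda-\mu x)_+$ and $J\subset(t_1,\infty)$ is compact, then $G(t)\geq\underline G$ for $t\in J$. Here $\underline G$ is a positive nonincreasing function with $\underline G(0+)=\infty$ that depends only on $\lambda$, $\mu$ and $J-t_1$.
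\end{itemize}
\end{lm}
\begin{proof}
(i) Let $x_0$ be a Lebesgue point of $f^{\ac}(t_0)$ with value $2m>0$, and let $b=2m(1-|x-x_0|/r)_+$ with $r<x_0/2$. Then $\int d(t_0)^2=o(r)$ as $r\rightarrow0$, and the right hand side of \eqref{eq:barrier} is at most $C_r\int(1+M)\dd t$. We can therefore fix $r,\tau>0$ such that, for $t\in[t_0,t_0+\tau]$, there holds $f^{\ac}(t)\geq m$ on $\{|x-x_0|<r/4\}$ outside a set of measure $r/10$. With $\ell=r/10$, the function $g$ of Lemma \ref{lm:tents}(b) then satisfies $g\star g\geq\frac25m^2r$ on $(0,\ell)$. Taking $\lambda$ small gives the claim for $t_1\leq t_0+\tau$, and Lemma \ref{lm:tents}(a) gives it for later times.

(ii) Let $T=\max J$. By Lemma \ref{lm:tents}(a) there are $c,\ell>0$ such that $G\geq c$ on $[s,T]\times(0,\ell)$, with $s=t_1$. We show that such a bound improves itself in two ways.

First we apply Lemma \ref{lm:tents}(b) with length $\frac32\ell$ and a small level below $c/2$. For $x<\frac32\ell$ there holds $g\star g\geq\int_{x/3}^{2x/3}g(y)g(x-y)\dd y\geq c^2/6$. So for any $s'>s$ we get $G\geq c'>0$ on $[s',T]\times(0,\frac43\ell)$. Finitely many such steps give a positive bound on $J\times(0,R)$, for any $R$.

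Second we apply it with a length $\ell'<\ell/2$ and an arbitrary level $\lambda'$. For $x<\ell'$,
\[
g\star g\geq2\int_{\ell'}^{\ell/2}g(y)g(x+y)\dd y\geq c^2\log\frac\ell{2\ell'}.
\]
Hence $G\geq\lambda'/2$ on $J\times(0,\ell'/2)$ once $\ell'$ is small enough.
\end{proof}

\subsection{The envelope is a supersolution}
\begin{df}\label{df:envelope}
For a solution $G$ and $t>0$, let $\Psi(t)$ be the largest nonnegative convex function on $(0,\infty)$ with $\Psi(t)\leq G(t)$. We put $\psi=\Psi/\sqrt x$, $h=f-\psi\geq0$, and
\[
S(t,x)=\int(1-x/y)_+\,\psi(t,2y)\,h(t,y)\dd y.
\]
\end{df}
The function $\Psi(t)$ is nonincreasing and bounded by $M(t)/x$, and $S(t)$ is convex. If $\Psi(t)>0$, then $S(t)\equiv0$ only if $h(t)=0$.

\begin{pr}\label{pr:super}
If $G(t_0)$ is not singular, then $\Psi(t)>0$ for $t>t_0$, and for all $x_0>0$ and $t_0<t_1<t_2$ there holds
\begin{equation}\label{eq:super}
\Psi(t_2,x_0)-\Psi(t_1,x_0)\geq\int_{t_1}^{t_2}\big(Q(\psi)+S\big)(t,x_0)\dd t.
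\end{equation}
\end{pr}
\begin{proof}
On $[t_1,t_2]$ the mass is bounded, and $G\geq\underline G$ by Lemma \ref{lm:positivity}. In particular $\Psi>0$. Constants below are uniform in $t\in[t_1,t_2]$, and $\eps$ runs through a sequence tending to zero.

Let $V^\eps(t)$ be the convex envelope of $G_\eps(t)$. Then $\Psi_\eps\leq V^\eps\leq M/x$, and every limit point of $V^\eps(t)$ is a convex minorant of $G(t)$. Hence $V^\eps(t)\rightarrow\Psi(t)$ locally uniformly for each $t$. Let $l(x)=\lambda-\mu x$ support $V^\eps(t)$ at $x_0$. From $l(x_0)\geq c$ and $l\leq M/x$ we get $\lambda\leq C$ and $c\leq\mu\leq C$. Since $\underline G(0+)=\infty$, there is a fixed interval $[\alpha,R]\subset(0,\infty)$ outside which $G_\eps\geq l+1$ for small $\eps$. Consequently
\[
V^\eps(t,x_0)=\min\big\{\theta G_\eps(t,x_1)+(1-\theta)G_\eps(t,x_2)\big\},
\]
where the minimum is over $x_1,x_2\in[\alpha,R]$ and $\theta\in[0,1]$ with $\theta x_1+(1-\theta)x_2=x_0$. It is attained at points where $G_\eps=V^\eps=l$.

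For fixed $\eps$, the function $Q(f)_\eps$ is bounded and Lipschitz in $x\in[\alpha,R]$, uniformly in $t$. Thus $V^\eps(\cdot,x_0)$ is Lipschitz, and for almost every $t$ the identity $\partial_tG_\eps=Q(f)_\eps$ holds for all $x\in[\alpha,R]$. At almost every such time, a minimizer satisfies
\begin{equation}\label{eq:contact}
\partial_tV^\eps(t,x_0)=\theta\,Q(f)_\eps(x_1)+(1-\theta)Q(f)_\eps(x_2).
\end{equation}

We estimate $Q(f)_\eps$ at $x\in\{x_1,x_2\}$. Fix $\delta\leq\alpha/4$, and use \eqref{eq:moll} with $f_1=\tilde\psi+h^\delta$, where $\tilde\psi=\psi\wedge\psi(\delta)$ and $h^\delta=h\one_{(\delta,\infty)}$. The function $l(z)/\sqrt z$ is convex and touches $G_\eps(z)/\sqrt z$ from below at $x$. So \eqref{eq:moll} gives $\Delta_y^2f_\eps(x)\geq-C\eps$ for $y\leq\delta$. Also $|\Delta_y^2f_\eps(x)|\leq Cy^2\eps^{-3}$, whence
\[
K[f_0]f_\eps(x)\geq-C\int\frac{\eps\wedge y^2\eps^{-3}}{\sqrt y}\,G(t,y)\dd y.
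\]
The fraction is at most $1$, so the right hand side is bounded and tends to zero with $\eps$.

Next, \eqref{eq:split} gives $Q(f_1)\geq Q(\tilde\psi)+K[h^\delta]\tilde\psi-C_\delta h$ on $[\alpha,R+1]$. There
\[
Q(\tilde\psi)=Q(\psi)-K[\psi-\tilde\psi]\psi\geq Q(\psi)-C\sqrt\delta.
\]
At a point $z$ of that interval, the integrand of $K[h^\delta]\tilde\psi(z)$ is nonnegative for $y\leq z$. This follows from convexity if $z-y\geq\delta$, and otherwise from $\psi(\delta)\geq2\psi(z)$. For $y>z$ the integrand is at least $\psi(2y)$. Hence $K[h^\delta]\tilde\psi\geq S$. Finally, at the contact point,
\[
h_\eps(x)\leq C(G_\eps-\Psi_\eps)(x)=C(V^\eps-\Psi_\eps)(x),
\]
which is bounded and tends to zero.

So \eqref{eq:contact} is bounded from below. Letting $\eps\rightarrow0$ and then $\delta\rightarrow0$, we obtain for almost every $t$ that
\[
\liminf_{\eps\rightarrow0}\partial_tV^\eps(t,x_0)\geq\bar\theta\,(Q(\psi)+S)(\bar x_1)+(1-\bar\theta)(Q(\psi)+S)(\bar x_2),
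\]
where $(\bar\theta,\bar x_1,\bar x_2)$ is a limit point of the minimizers. The function $\Psi(t)$ is affine between $\bar x_1$ and $\bar x_2$. By Lemma \ref{lm:convex} and the convexity of $S$, the right hand side is at least $(Q(\psi)+S)(x_0)$. Fatou's lemma concludes the proof.
\end{proof}

\section{Uniqueness - Theorem \ref{tm:uniqueness}}\label{sec:uniqueness}
\begin{lm}\label{lm:contraction}
Let $G$ be a solution with $G(t_0)$ not singular, let $t_0<t_1<t_2$, and let $\varphi=x\wedge R$. Then
\begin{equation}\label{eq:gap}
\Big[\int\varphi\,(G-\Psi)\dd x\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int\varphi S\,\dd x\dd t\leq0.
\end{equation}
Let further $G^*=\sqrt xf^*$ be a solution that is convex for $t>t_0$, and put $v=f^*-\psi$. Then
\begin{equation}\label{eq:contraction}
\Big[\int\varphi\,(G^*-\Psi)_+\dd x\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int\varphi\,\mathcal E\,\dd x\dd t\leq0,
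\end{equation}
where $\mathcal E=\frac12\min\{S+K[v_-]f^*,\,K[v_+]f^*\}\geq0$. If the energies are finite, then $R=\infty$ is allowed.
\end{lm}
\begin{proof}
Let $\varphi_n\uparrow\varphi$ be nonnegative, uniformly Lipschitz and compactly supported in $(0,\infty)$. We test the equation and \eqref{eq:super} with $\varphi_n$, subtract, and let $n\rightarrow\infty$. The left hand side of \eqref{eq:gap} is then at most
\[
\frac12\int_{t_1}^{t_2}\!\!\iint\mathcal D_2[\varphi]\big(f(x)f(y)-\psi(x)\psi(y)\big)\dd x\dd y\dd t\leq0.
\]

The convex solution satisfies $\partial_tG^*=Q(f^*)$ for each $x$. Let $\bar f=\frac12(f^*+\psi)$ and $\mathcal Aw=2Q(\bar f,w)$, so that $Q(f^*)-Q(\psi)=\mathcal Av$. By \eqref{eq:super}, for each $x$ the function $G^*-\Psi$ is a primitive of $\mathcal Av-S$ minus a nondecreasing function of $t$. The chain rule gives
\[
\big[(G^*-\Psi)_+\big]_{t_1}^{t_2}\leq\int_{t_1}^{t_2}\one_{\{v>0\}}(\mathcal Av-S)\dd t.
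\]
Applying \eqref{eq:zero} to $v_-$ where $v>0$, and to $v_+$ where $v\leq0$, we find that the integrand equals
\[
\mathcal Av_+-\one_{\{v>0\}}\big(S+K[v_-]\bar f\big)-\one_{\{v\leq0\}}K[v_+]\bar f\leq\mathcal Av_+-\mathcal E.
\]
Since $\int\varphi_n\mathcal Av_+\rightarrow\iint\mathcal D_2[\varphi]\bar f(x)v_+(y)\dd x\dd y\leq0$, boundedly in $t$, we obtain \eqref{eq:contraction}. The case $R=\infty$ follows by monotone convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:convex}]
Lemma \ref{lm:tents}(a), applied to the supporting lines of $G(0)$, gives $\liminf_{t\rightarrow0}\Psi(t,x)\geq G(0,x)$ for every $x$. With $\varphi=x\wedge R$ we also have $\int\varphi\Psi(t)\leq\int\varphi G(t)\leq\int\varphi G(0)$. Hence both $\int\varphi|\Psi(t)-G(0)|$ and $\int\varphi(G-\Psi)(t)$ tend to zero with $t$. By \eqref{eq:gap} it follows that $G=\Psi$, and likewise $G^*$ is convex. Now \eqref{eq:contraction} gives the monotonicity, including at $t=0$.
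\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:uniqueness}]
Let $\Phi$ be a normalized profile, and let $G=t^{-1}\Phi(t^{-1/\rho}x)$.

If $\rho<2$, then $M(t)=Ct^{1/\rho-1}$ is square integrable near zero. By Proposition \ref{pr:known}, $G$ is therefore a solution with the convex initial datum $(2-\rho)(\rho-1)x^{-\rho}$, and Proposition \ref{pr:convex} applies.

If $\rho=2$, then we use Lemma \ref{lm:contraction} for $t\geq1$ with $R=\infty$. By scaling, $\int x(G-\Psi)\dd x$ is constant. So $S=0$ by \eqref{eq:gap}, and $\Phi$ is convex. For a second normalized profile $\Phi^*$, the bracket in \eqref{eq:contraction} vanishes for the same reason, so $\mathcal E=0$ almost everywhere. If $\Phi^*\neq\Phi$, then $v_+$ and $v_-$ are both nonzero, as the energies agree. This makes $\mathcal E$ positive everywhere, a contradiction.

Finally, a positive convex integrable function is decreasing.
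\end{proof}

\section{Stability - Theorems \ref{tm:stability2} and \ref{tm:stabilityrho}}\label{sec:stability}
For $x,y\in[r,\frac32r]$ there holds $\Theta_r(x,y)\geq\frac13\sqrt{xy}$. So \eqref{eq:U} gives for every solution that
\begin{equation}\label{eq:shell}
\int_t^\infty\Big(\int_{[r,3r/2]}G(s,x)\dd x\Big)^2\dd s\leq6\,U(t,r).
\end{equation}
Estimates of this type already appear in \cite{KV16}.

\subsection{Finite energy}
Here we write $G^\lambda(t,x)=\lambda^2G(\lambda^2t,\lambda x)$, which has the same energy as $G$.

\begin{lm}\label{lm:tight}
If $G$ has energy one, then $M(t)\leq Ct^{-1/2}$, and the probability measures $xG^\lambda(t,x)\dd x$ with $\lambda\geq1$ and $t\in[\frac12,1]$ are tight on $(0,\infty)$.
\end{lm}
\begin{proof}
The mass in $[1,\infty)$ is at most one, and we cover $(0,1)$ by the intervals $[r_j,\frac32r_j]$ with $r_j=(2/3)^j$, $j\geq1$. From \eqref{eq:shell} and $U\leq1$ we get $\|U(\cdot,r)\|_{L^2(0,1)}\leq Cr(1+|\log r|)$ for $r<1$. By monotonicity, $U(1,r)$ obeys the same bound. Using \eqref{eq:shell} again, now with $t=1$, and summing over $j$, we find $\|M\|_{L^2(1,2)}\leq C$, hence $M(2)\leq C$. The constant is absolute, so the mass bound follows by scaling. It implies tightness at zero.

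By \eqref{eq:Ibound} there holds $\mathcal I[f](R)\leq4M/R$. Thus \eqref{eq:U} gives
\[
\int(x-R)_+G^\lambda(t,x)\dd x\leq\int(x-\lambda R)_+G(0,x)\dd x+\frac{C\sqrt t}R,
\]
which is tightness at infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:stability2}]
We may assume that $E=1$. If $G(t)$ is singular, then the integral in the theorem equals $2$, so the condition is necessary.

Suppose that $G(t_0)$ is not singular, and let $G^*=t^{-1}\Phi_2(x/\sqrt t)$ for $t>0$. Put $D(t)=\int x(G^*-\Psi)_+\dd x$. Since the energies agree and $G\geq\Psi$, the integral in the theorem is at most $2D(t)$. By \eqref{eq:contraction}, $D$ decreases to a limit $D_\infty$, and $\int x\,\mathcal E\,\dd x$ is integrable near $t=\infty$. Choose $t_n\rightarrow\infty$ with $t_n\int x\,\mathcal E(t_n,x)\dd x\rightarrow0$. Let $G_n$, $\Psi_n$, $S_n$, $v_n$ and $\mathcal E_n$ be the quantities that belong to $G^{\lambda}$ at time one, where $\lambda=\sqrt{t_n}$. Then $\int x\,\mathcal E_n\dd x\rightarrow0$.

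By \eqref{eq:gap} the energy of $\Psi(t)$ is positive and nondecreasing for $t>t_0$. Together with Lemma \ref{lm:tight} and the monotonicity of $\Psi$ in $x$, this shows that $G^\lambda(\frac12)\geq c(1-x/c)_+$ for some $c>0$ and all large $\lambda$. By Lemma \ref{lm:positivity}(ii), the $\Psi_n$ are therefore locally bounded from below, uniformly in $n$. Along a subsequence, $\Psi_n\rightarrow\Psi_\infty>0$ locally uniformly, and $G_n\rightarrow G_\infty\geq\Psi_\infty$ vaguely. The energy of $G_\infty$ is one by tightness, and $\int x(\Phi_2-\Psi_\infty)_+\dd x=D_\infty$.

Define $v$ and $S_\infty$ from $\Psi_\infty$ and $G_\infty$ by the same formulas as before. Fatou's lemma gives
\[
\min\big\{S_\infty+K[v_-]f^*,\,K[v_+]f^*\big\}=0\quad\text{almost everywhere},
\]
with $f^*=\Phi_2/\sqrt x$. If $D_\infty>0$, then $K[v_+]f^*$ is positive everywhere. Hence $v_-=0$ and $S_\infty=0$, that is, $G_\infty=\Psi_\infty\leq\Phi_2$. The energy of $G_\infty$ is then $1-D_\infty$, a contradiction.
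\end{proof}

\subsection{Fat tails}
\begin{proof}[Proof of Theorem \ref{tm:stabilityrho}]
Assume \eqref{eq:domain}, and now let $G^\lambda=\lambda^\rho G(\lambda^\rho t,\lambda x)$. Then $U^\lambda(0,r)\rightarrow r^{2-\rho}$ as $\lambda\rightarrow\infty$. As the initial mass is finite, we also have $U^\lambda(t,r)\leq Cr^{2-\rho}$ for all $\lambda$, $t$ and $r$. With \eqref{eq:shell} this yields
\begin{equation}\label{eq:fat}
\Big\|\int_{(0,r)}G^\lambda\dd x\Big\|_{L^2(0,\infty)}\leq Cr^{1-\rho/2},\qquad\int_{[r,\infty)}G^\lambda(t)\dd x\leq Cr^{1-\rho}.
\end{equation}
The functions $(M^\lambda)^2$ are thus uniformly integrable on bounded intervals, and $\int\varphi G^\lambda\dd x$ is equicontinuous in $t$ for every test function $\varphi$. Any sequence $\lambda\rightarrow\infty$ therefore has a subsequence along which $G^\lambda(t)$ converges vaguely for all $t\geq0$.

The kernel $\mathcal D_2[\varphi]/\sqrt{xy}$ is bounded and continuous on $(0,\infty)^2$. By \eqref{eq:fat} and the bound on $U^\lambda$, neighbourhoods of zero and infinity contribute uniformly little to each term of the equation. So the limit is a solution with $U(0,r)=r^{2-\rho}$, which means that its initial datum is $(2-\rho)(\rho-1)x^{-\rho}$. By Proposition \ref{pr:convex} it equals $t^{-1}\Phi_\rho(t^{-1/\rho}x)$. Again by \eqref{eq:fat}, the masses converge in $L^1_{\rm loc}$. They are monotone and their limit is continuous for $t>0$, so they converge at $t=1$. This proves the convergence.

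Conversely, convergence implies $M(t)\leq Ct^{1/\rho-1}$. By \eqref{eq:U} and \eqref{eq:Ibound} then $0\leq U(0,R)-U(t,R)\leq Ct^{2/\rho-1}$. Taking $t=(R/L)^\rho$, we see that all limit points of $R^{\rho-2}U(0,R)$ lie within $CL^{\rho-2}$ of $L^{\rho-2}\int(x\wedge L)\Phi_\rho\dd x$. Letting $L\rightarrow\infty$ gives \eqref{eq:domain}.
\end{proof}

\section{Sharp asymptotics - Theorem \ref{tm:asymptotics}}\label{sec:asymptotics}
In this section $\Phi$ is a profile, $f=\Phi/\sqrt x$ and $T(r)=\int_r^\infty\Phi\,\dd x$. By Theorem \ref{tm:uniqueness} and Proposition \ref{pr:known}, $f$ is convex and decreasing, and $f\leq C/x$. For the self-similar solution, \eqref{eq:U} reads
\begin{equation}\label{eq:flux}
\tfrac\rho2\,\mathcal I[f](r)=rT(r)-(2-\rho)\int(x\wedge r)\Phi(x)\dd x.
\end{equation}

\subsection{Behaviour at the origin}
\begin{proof}[Proof of \eqref{eq:origin}]
Substituting $y=sx$ and using \eqref{eq:Ibound} with $\varphi=-\log$, we compute
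\[
\mathcal I[1/x](r)=-2r\int_0^1\log(1-s^2)\frac{\dd s}s=\frac{\pi^2}6r.
\]
By \eqref{eq:flux}, $\mathcal I[f](r)/r\rightarrow\frac{\pi^2}6A^2$ as $r\rightarrow0$. The functions $\lambda f(\lambda x)$ are convex and bounded by $C/x$, hence locally precompact. By dominated convergence, every limit $g$ as $\lambda\rightarrow0$ satisfies
\begin{equation}\label{eq:limitflux}
\mathcal I[g]=\mathcal I[A/x].
\end{equation}
In particular $g\not\equiv0$. Since $\mathcal I[g]$ is linear in $r$, \eqref{eq:Ibound} gives $Q(g)=0$, and likewise $Q(1/x)=0$. Moreover $g>0$, because at a first zero of $g$ we would have $Q(g)=\frac12g\star g>0$.

Let $m=\liminf_{x\rightarrow0}xf(x)$. Every limit satisfies $g\geq m/x$, and there is one with $g(1)=m$, so $m>0$. For this limit put $w=g-m/x\geq0$. By \eqref{eq:zero},
\[
0=Q(g)(1)=K[w](m/x)(1)+\tfrac12(w\star w)(1).
\]
Both terms are nonnegative, and the first is positive unless $w\equiv0$. Hence $g=m/x$, and $m=A$ by \eqref{eq:limitflux}. Now every limit satisfies both $g\geq A/x$ and \eqref{eq:limitflux}, so it equals $A/x$. This is \eqref{eq:origin}.
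\end{proof}

\subsection{The exponential tail}
Let $\rho=2$, so that $rT(r)=\mathcal I[f](r)$. By Proposition \ref{pr:known}, the number $a=\sup\{p:\int e^{px}\Phi\,\dd x<\infty\}$ is positive and finite. We set
\[
V(p)=\int(e^{px}-1)f\,\dd x,\qquad Y(p)=\int x^{3/2}e^{px}f\,\dd x.
\]

\begin{lm}\label{lm:laplace}
As $p\uparrow a$, the quantity $(a-p)^{3/2}V(p)$ stays between two positive constants, and $aY(p)\sim V(p)^2$.
\end{lm}
\begin{proof}
We use \eqref{eq:Ibound} and the identity
\begin{equation}\label{eq:exp}
\mathcal D_2[e^{p\,\cdot}]=(e^{px}-1)(e^{py}-1)-|e^{px}-e^{py}|\big(1-e^{-p(x\wedge y)}\big).
\end{equation}
Let $V_R$ and $Y_R$ be the above integrals restricted to $(0,R)$. The region $x\vee y>r$ contributes at most $2T(0)T(r)$ to $\mathcal I[f](r)$. For $r\geq4T(0)$ we thus have
\[
rT(r)\leq2\iint_{\{x\vee y<r\}}\Theta_r\,f(x)f(y)\dd x\dd y.
\]
Multiplying by $p^2e^{pr}$ and integrating up to $R$ gives $Y_R\leq C(1+V_R^2)$, uniformly in $R$ and in $p\in[\frac a2,2a]$. By H\"older's inequality,
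\[
V_R'\leq C+CV_R^{1/3}Y_R^{2/3}\leq C(1+V_R)^{5/3}.
\]
So $(1+V_R)^{-2/3}$ is Lipschitz in $p$, uniformly in $R$. It tends to zero as $R\rightarrow\infty$ if $p>a$. Hence $(1+V(p))^{-2/3}\leq C(a-p)$, which is the lower bound.

For $p<a$ we integrate $rT=\mathcal I[f]$ against $p^2e^{pr}$ over all $r$. By \eqref{eq:exp},
\[
pY-\int(e^{px}-1)\Phi\,\dd x=V^2+O(V).
\]
The integral is at most $V^{2/3}Y^{1/3}=O(V^{4/3})$, so $aY\sim V^2$.

Since $e^s-1\geq s^{3/2}$, we now have $V(p+\delta)\geq\delta^{3/2}Y(p)\geq c\,\delta^{3/2}V(p)^2$ for $p$ near $a$. Let $p_0=p$ and $p_{n+1}=p_n+\delta_n$, with $\delta_n=2^{-n-2}(a-p)$. The numbers $B_n=\delta_n^{3/2}V(p_n)$ satisfy $B_{n+1}\geq2^{-3/2}cB_n^2$. They tend to zero, because $\sup p_n<a$. Thus $B_0\leq2^{3/2}/c$, which is the upper bound.
\end{proof}

\begin{lm}\label{lm:volterra}
Let $k(\sigma)=e^{-3\sigma/2}(1-e^{-\sigma})^{1/2}\one_{\{\sigma>0\}}$. Suppose that $W$, $W'$ and $W''$ are bounded on $\mathbb R$, that $\inf W>0$, and that $W=k*W^2$. Then $W\equiv8/\pi$.
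\end{lm}
\begin{proof}
Put $\kappa(\sigma)=\one_{\{\sigma>0\}}\int_\sigma^\infty k$. The Fourier transform of $k$ is $\hat k(\tau)=\Gamma(\frac32)\Gamma(\frac32+i\tau)/\Gamma(3+i\tau)$, so $\int k=\frac\pi8$. For $\tau>0$,
\[
0<-\arg\hat k(\tau)=\sum_{n\geq0}\Big(\arctan\frac\tau{n+\frac32}-\arctan\frac\tau{n+3}\Big)<\pi,
\]
where the upper bound follows by replacing $n+3$ with $n+\frac72$ and telescoping. Hence ${\rm Re}\,\hat\kappa(\tau)=-{\rm Im}\,\hat k(\tau)/\tau$ is positive for $\tau\neq0$, and also $\hat\kappa(0)>0$.

With $Z=(W^2)'$, the equation reads $\kappa*Z=\frac\pi8W^2-W$. We multiply it by $Z_L=Z\one_{[-L,L]}$ and integrate. By Plancherel's theorem,
\begin{equation}\label{eq:popov}
\frac1{2\pi}\int_{\mathbb R}{\rm Re}\,\hat\kappa\,|\hat Z_L|^2\dd\tau=\Big[\tfrac\pi{16}W^4-\tfrac23W^3\Big]_{-L}^L+O\Big(\sup_{s\leq-L}|Z(s)|\Big).
\end{equation}
The right hand side is bounded. Therefore $\chi*Z\in L^2(\mathbb R)$ whenever $\hat\chi\in C_c^\infty(\mathbb R)$, and by uniform continuity $\chi*Z$ vanishes at $\pm\infty$. Such convolutions approximate $Z$ uniformly, so $Z\rightarrow0$ at $\pm\infty$. The equation and $\inf W>0$ then give $W\rightarrow8/\pi$ at $\pm\infty$. Consequently the right hand side of \eqref{eq:popov} tends to zero. Thus $\chi*Z=0$ for all such $\chi$, and $W$ is constant.
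\end{proof}

We now write $\Phi(x)=Bxe^{-ax}w(x)$ with $B=8a/\pi$, so that \eqref{eq:tail} means $w\rightarrow1$.

\begin{lm}\label{lm:weak}
As $\lambda\rightarrow\infty$, the measures $\mu_\lambda=B\sqrt x\,(1-e^{-a\lambda x})w(\lambda x)\dd x$ converge to $B\sqrt x\,\dd x$ vaguely on $[0,\infty)$.
\end{lm}
\begin{proof}
For $q>0$ there hold
\[
\int e^{-qx}\dd\mu_\lambda=\frac{V(a-q/\lambda)+O(1)}{\lambda^{3/2}},\qquad\int x^{3/2}e^{-qx}\dd\mu_\lambda=\frac{Y(a-q/\lambda)+O(1)}{\lambda^3}.
\]
By Lemma \ref{lm:laplace} the family is precompact, and the Laplace transform $F$ of any limit $\mu$ satisfies
\[
c\leq q^{3/2}F(q)\leq C\quad\text{and}\quad a\int x^{3/2}e^{-qx}\dd\mu=F(q)^2.
\]
In particular $\mu(\{0\})=0$, and therefore
\[
a\,\Gamma(\tfrac32)F(q)=\int_q^\infty(q'-q)^{1/2}F(q')^2\dd q'.
\]
For $W(s)=e^{-3s/2}F(e^{-s})/(a\Gamma(\frac32))$ this is the equation $W=k*W^2$. The derivatives of $W$ are bounded, since $q^n|F^{(n)}(q)|\leq C_nF(q/2)$. Lemma \ref{lm:volterra} gives $F(q)=B\Gamma(\frac32)q^{-3/2}$, which identifies $\mu$.
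\end{proof}

\begin{proof}[Proof of \eqref{eq:tail}]
Lemma \ref{lm:weak} implies $\int_0^re^{ax}\Phi\,\dd x\sim Br^2/2$. As $\Phi$ decreases, it follows that $e^{ar}\Phi(r)\leq e^a\int_{r-1}^re^{ax}\Phi\,\dd x=o(r^2)$. Hence $w(r)=o(r)$ and $e^{ar}T(r)=o(r^2)$.

Differentiating $rT=\mathcal I[f]$, as in \cite[Sec.~5]{KV16}, gives
\[
r\Phi(r)=T(r)+\iint_{\{x\vee y<r<x+y\}}f(x)f(y)\dd x\dd y-2\int_r^\infty f(x)\int_{x-r}^xf(y)\dd y\dd x.
\]
We have $\int_z^\infty f\,\dd y\leq C(1+(\log z)_-)$. By monotonicity the last term is thus at most $Cr^{-1/2}(\Phi(r)+T(r))$ in absolute value. Multiplying by $e^{ar}/(Br^2)$, we arrive at
\begin{equation}\label{eq:w}
(1-o(1))\,H(r)\leq w(r)\leq H(r)+o(1),\qquad H(r)=\iint w(x)w(y)P_r\,\dd x\dd y,
\end{equation}
where $P_r=Br^{-2}\sqrt{xy}\,e^{-a(x+y-r)}\one_{\{x\vee y<r<x+y\}}$. The marginal of $P_r$ is
\[
p_r(y)=Br^{-2}\sqrt y\int_0^y\sqrt{r-y+z}\,e^{-az}\dd z,\qquad0<y<r.
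\]
Hence $rp_r(rs)=\frac8\pi\sqrt s\,(1-e^{-ars})(\sqrt{1-s}+o(1))$ uniformly for $s\in(0,1)$. By Lemma \ref{lm:weak}, both $\int p_r\dd y$ and $\int wp_r\dd y$ tend to $1$. Therefore, uniformly for $m\in[0,1]$,
\begin{equation}\label{eq:H}
H(r)=(2+o(1))m-(1+o(1))m^2+\iint(w(x)-m)(w(y)-m)P_r\,\dd x\dd y.
\end{equation}

The function $w$ is continuous and positive, and $w(0+)=\infty$. If $\inf w=0$, then there are $r_n\rightarrow\infty$ with $w(r_n)=\min_{(0,r_n]}w\rightarrow0$. Taking $m=w(r_n)$ in \eqref{eq:H}, we get from \eqref{eq:w} that $w(r_n)\geq(2-o(1))w(r_n)$, which is impossible. So $\underline w=\liminf_{r\rightarrow\infty}w(r)$ is positive. It is at most $1$, since $\int wp_r\dd y\rightarrow1$.

Let $0<m<\underline w$, so that $w\geq m$ on some interval $[R_0,\infty)$. The integral in \eqref{eq:H} is then at least
\[
-2\sup_{[r-R_0,r]}w\times\int_0^{R_0}p_r\dd y=-o(r)\,O(r^{-3/2}).
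\]
Letting $r\rightarrow\infty$ and then $m\uparrow\underline w$ gives $\underline w\geq2\underline w-\underline w^2$, hence $\underline w=1$.

It follows that $\int(1-w)_+p_r\dd y\rightarrow0$, and so $\int|w-1|p_r\dd y\rightarrow0$. On the support of $P_r$, at least one of $x$ and $y$ lies in $[r/2,r]$. Thus \eqref{eq:w} and \eqref{eq:H} with $m=1$ yield
\[
w(r)\leq1+o(1)\Big(1+\sup_{[r/2,r]}w\Big).
\]
Evaluated at points where $w(r)=\max_{[1,r]}w$, this shows that $w$ is bounded on $[1,\infty)$. The same inequality then gives $\limsup_{r\rightarrow\infty}w(r)\leq1$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ALL97} O.~Alvarez, J.-M.~Lasry and P.-L.~Lions. Convex viscosity solutions and state constraints. {\em J.~Math.~Pures Appl.} {\bf76} (1997), 265--288.
\bibitem{DL89} R.J.~DiPerna and P.-L.~Lions. Ordinary differential equations, transport theory and Sobolev spaces. {\em Invent.~Math.} {\bf98} (1989), 511--547.
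\bibitem{E20} M.~Escobedo. Classical approximation of a linearized three waves kinetic equation. arXiv:2005.12984.
\bibitem{E25} M.~Escobedo. Local classical solutions of a kinetic equation for three waves interactions in presence of a Dirac measure at the origin. arXiv:2505.00267.
\bibitem{EV15} M.~Escobedo and J.J.L.~Vel\'azquez. On the theory of weak turbulence for the nonlinear Schr\"odinger equation. {\em Mem.~Amer.~Math.~Soc.} {\bf238} (2015), no.~1124.
\bibitem{GLS90} G.~Gripenberg, S.-O.~Londen and O.~Staffans. {\em Volterra Integral and Functional Equations}. Cambridge University Press, 1990.
\bibitem{K16} A.H.M.~Kierkels. On a kinetic equation in weak turbulence theory for the nonlinear Schr\"odinger equation. arXiv:1606.07290.
\bibitem{KV15} A.H.M.~Kierkels and J.J.L.~Vel\'azquez. On the transfer of energy towards infinity in the theory of weak turbulence for the nonlinear Schr\"odinger equation. {\em J.~Stat.~Phys.} {\bf159} (2015), 668--712.
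\bibitem{KV16} A.H.M.~Kierkels and J.J.L.~Vel\'azquez. On self-similar solutions to a kinetic equation arising in weak turbulence theory for the nonlinear Schr\"odinger equation. {\em J.~Stat.~Phys.} {\bf163} (2016), 1350--1393. Numbering as in arXiv:1511.01292.
\bibitem{MP04} G.~Menon and R.L.~Pego. Approach to self-similarity in Smoluchowski's coagulation equations. {\em Comm.~Pure Appl.~Math.} {\bf57} (2004), 1197--1232.
\bibitem{NTV15} B.~Niethammer, S.~Throm and J.J.L.~Vel\'azquez. A revised proof of uniqueness of self-similar profiles to Smoluchowski's coagulation equation for kernels close to constant. arXiv:1510.03361.
\bibitem{NV14} B.~Niethammer and J.J.L.~Vel\'azquez. Exponential tail behavior of self-similar solutions to Smoluchowski's coagulation equation. {\em Comm.~Partial Differential Equations} {\bf39} (2014), 2314--2350.
\end{thebibliography}

\end{document}
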